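\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\HK}{\widehat{\mathcal K}}
\newcommand{\OK}{\mathcal K^\circ}
\newcommand{\Hd}{\mathcal H^{N-1}}
\newcommand{\ou}{\overline u}
\newcommand{\uu}{\underline u}
\newcommand{\e}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\proofof}[1]{\noindent{\bf Proof of #1.}\ }
\newcommand{\QED}{\begin{flushright}QED\end{flushright}}

\begin{document}

\title{Almost everywhere smoothness of the Bernoulli gradient flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Cardaliaguet and Ley constructed viscosity solutions of $V=|\nabla u|^2-1$, the gradient flow of the exterior Bernoulli problem. We show that these generalized flows are classical almost everywhere. In every dimension and for every source, the front issued from almost every level set of a smooth function is, at almost every time, of class $C^\infty$ near almost all of its points. The only exception is the boundary of components that have been cut off from the source, which recedes with unit speed. The proof combines a Lipschitz estimate for the level set function with a theorem stating that flat fronts are smooth.

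\section{Introduction}

We study the regularity of the gradient flow of the exterior Bernoulli problem after singularities have formed. A compact source $S\subset\R^N$ is given, and one looks for an open set $\Omega\supset S$ that minimizes
$$
\mathcal E(\Omega)={\rm cap}_S(\Omega)+|\Omega| .
$$
Steepest descent for $\mathcal E$ moves the boundary of $\Omega(t)$ with the outward normal velocity
\begin{equation}\label{law}
V=-1+\bar h(x,\Omega(t)),\qquad \bar h(x,\Omega)=|\nabla u_\Omega(x)|^2,
\end{equation}
where the capacity potential $u_\Omega$ solves
\begin{equation}\label{pde}
\Delta u=0\ \text{ in }\Omega\setminus S,\qquad u=1\ \text{ on }\partial S,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}

This evolution is a model case for the level set method in shape optimization \cite{ajt04}. Laws of the same type describe the contact line of a quasi-static droplet \cite{gk09}. Fronts moving by (\ref{law}) merge, pinch off and form corners. Cardaliaguet and Ley continued the flow through these events as a viscosity solution \cite{cl07}, and they proved that $\mathcal E$ does not increase along it under a non-fattening assumption \cite{cl08}. Such solutions are defined only by comparison with smooth sets. The definition does not tell us whether the front has a normal and a velocity, nor whether that velocity is the shape derivative from which the method started.

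We prove that this is so almost everywhere, and that the front is in fact smooth. Start the flow from $\{\Phi_0<s\}\supset S$, where $\Phi_0$ is smooth and tends to $+\infty$ at infinity. Our main result, Theorem \ref{main}, says that for almost every $s$ and almost every time the front has finite $\Hd$-measure, and that $\Hd$-almost every point of it is of one of two kinds. Either the front is $C^\infty$ in space in a full space-time neighbourhood of the point and moves there by (\ref{law}). Or the point lies on the boundary of a component that does not meet $S$, and the velocity there is $-1$. The second kind is unavoidable: an isolated component carries no potential and is simply eroded, a motion which creates corners and does not smooth. There is no restriction on the dimension or on the shape of $S$. If the initial velocity has a strict sign, as for thin neighbourhoods of $S$ and for large balls, no level has to be excluded (Corollary \ref{monotone}). We also show that a non-fattening flow which approaches a smooth shape becomes smooth in finite time (Corollary \ref{eventual}).

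To our knowledge, no regularity theorem past singularities was available for (\ref{law}). The model for our statement is the mean curvature flow. There almost every level set is a Brakke flow (Evans and Spruck \cite{es95}) and is smooth almost everywhere (Brakke \cite{brakke78}, Ilmanen \cite{ilmanen94}). For the stationary Bernoulli problem, almost everywhere regularity of minimizers is due to Alt and Caffarelli \cite{ac81}. General viscosity solutions of that problem are expected to be much wilder \cite{kw23}. The classical Hele-Shaw flow $V=|\nabla u|$ becomes an obstacle problem after integration in time, and this gives very fine results \cite{frs20,ckm26}. We know of no such transformation for (\ref{law}), whose velocity changes sign. Closer to our work are the perturbative results on Hele-Shaw flows of Choi, Jerison and Kim \cite{cjk07}, of Kim and Zhang \cite{kz22}, and above all of Chang-Lara and Guillen \cite{cg16}, who proved that flat Hele-Shaw fronts are $C^{1,\alpha}$ in space.

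The proof has two parts. The first is that flat fronts are $C^\infty$ in space (Theorem \ref{flat}). The difficulty is that the potential reacts instantly to changes of topology far away, so that its slope at the front is merely a measurable function of time. We follow the linearization method of De Silva \cite{desilva11} and, like \cite{cg16}, we compare with planar fronts whose slope depends on time. We do not use a Harnack inequality or a compactness argument. Instead we solve the linearized problem in a thin layer along the front, with the true potential as datum on the inner side, and use the solution as a barrier. The second part verifies the hypotheses of this theorem at almost every point. Flatness comes from a Lipschitz bound for the level set function and the coarea formula. Upper and lower bounds for the slope, uniform in time, come from Dahlberg's theorem \cite{dahlberg77}, applied to translates of two fixed Lipschitz domains.

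Section \ref{sec:def} recalls the generalized flow. In Section \ref{sec:pot} we attach two potentials to a solution and localize the viscosity inequalities. Section \ref{sec:lin} deals with the linearized problem, and Section \ref{sec:flat} with flat fronts. The main theorem is stated and proved in Section \ref{sec:ae}.

\section{The generalized flow: definitions and notations}\label{sec:def}

Throughout, $N\ge2$ and $S$ is the closure of a nonempty bounded open set with $C^2$ boundary. We write $x=(x',x_N)$, $B(x,r)$ for the open ball, and $S_\gamma=\{x:\ {\rm dist}(x,S)\le\gamma\}$. A subscript $N$ on a function denotes the derivative in the last variable. If $\Omega\supset S$ is bounded and open with $C^2$ boundary, we extend $u_\Omega$ by $1$ in $S$ and by $0$ outside $\Omega$. It is then superharmonic in $\Omega$ and subharmonic outside $S$.

A {\it tube} is a set $\K\subset[0,\infty)\times\R^N$ that is bounded on bounded time intervals. We denote by $\HK$ the closure of its complement and by $\OK$ the complement of $\HK$. The {\it front} is $\partial\K=\overline\K\cap\HK$. The sections at time $t$ are written $\K(t)$, $\HK(t)$, $\OK(t)$ and $(\partial\K)(t)$. A set is {\it left lower semicontinuous} if each point of its section at a time $t>0$ is a limit of points of its sections at times $t_n$, for every sequence $t_n\uparrow t$.

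A {\it test tube} $\Sigma$ is a family of compact sets $\Sigma(t)$ containing $S$ in their interior, defined for $t$ in an open interval. Their boundaries must form a $C^2$ hypersurface of space-time whose outer normal $(\nu_t,\nu_x)$ satisfies $\nu_x\ne0$. The velocity of $\Sigma$ is $V^\Sigma=-\nu_t/|\nu_x|$. It is convenient to insert a multiplier $\lambda>0$ in (\ref{law}).

\begin{Definition}[\cite{cl07}]
Let $\K$ be a tube whose sections contain $S$ in their interior.
\begin{enumerate}
\item $\K$ is a subsolution for $\lambda$ if it is left lower semicontinuous and $V^\Sigma\le\lambda\bar h(x,\Sigma(t))-1$ whenever $t>0$, $(t,x)\in\K\cap\partial\Sigma$ and $\K\subset\Sigma$ at times near $t$. It has initial set $\Omega_0$ if $\overline\K(0)\subset\overline{\Omega_0}$.
\item $\K$ is a supersolution for $\lambda$ if $\HK$ is left lower semicontinuous and $V^\Sigma\ge\lambda\bar h(x,\Sigma(t))-1$ whenever $t>0$, $(t,x)\in\HK\cap\partial\Sigma$ and $\Sigma\subset\K$ at times near $t$. It has initial set $\Omega_0$ if $\HK(0)\subset\overline{\R^N\setminus\Omega_0}$.
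\end{enumerate}
A solution is a tube that is both. When $\lambda$ is not mentioned, $\lambda=1$.
\end{Definition}

We use the following results from Sections 2 and 4 of \cite{cl07}.

\begin{Theorem}[Cardaliaguet and Ley]\label{CL} \
\begin{enumerate}
\item[(i)] $\bar h(x,\Omega)$ is nondecreasing in $\Omega$ at common boundary points, and continuous under $C^2$ convergence. Moreover $\bar h(\cdot,S_\gamma)\to\infty$ as $\gamma\to0$ and $\bar h(\cdot,B(0,R))\to0$ as $R\to\infty$, uniformly.
\item[(ii)] (Inclusion principle) Let $\lambda_1<\lambda_2$. On $[0,T)$, let $\K_1$ be a subsolution for $\lambda_1$ and $\K_2$ a supersolution for $\lambda_2$. If $\overline{\K_1}(0)\subset\K_2^\circ(0)$, then $\overline{\K_1}(t)\subset\K_2^\circ(t)$ for all $t<T$.
\item[(iii)] Every bounded open set $\Omega_0\supset S$ is the initial set of a maximal solution. It is closed and contains every subsolution with initial set $\Omega_0$.
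\end{enumerate}
\end{Theorem}

By (i), a $C^2$ tube that satisfies one of the two inequalities pointwise is a sub- or a supersolution. From now on $\K$ denotes a {\it closed} solution with a bounded open initial set $\Omega_0\supset S$. Fix $\gamma>0$ so small that $S_{2\gamma}\subset\Omega_0$ and that $S_\gamma$ and $S_{2\gamma}$ have $C^2$ boundaries on which $\bar h\ge2$. Comparison with constant tubes gives, for some $R_0$,
\begin{equation}\label{confine}
S_{2\gamma}\subset\OK(t)\subset\K(t)\subset B(0,R_0)\qquad\text{for all }t\ge0 .
\end{equation}

\begin{Lemma}\label{speed}
Let $0<R\le\gamma/2$ and $t_0\ge0$.
\begin{enumerate}
\item[(i)] If $B(y,R)$ misses $\HK(t_0)$, then $B(y,R-h)$ misses $\HK(t_0+h)$ for $0\le h<R$.
\item[(ii)] There is $L=L(N,R,\gamma)$ such that, if $B(y,R)$ misses $\K(t_0)$, then $B(y,R-Lh)$ misses $\K(t_0+h)$ for $0\le h<R/(2L)$.
\end{enumerate}
\end{Lemma}

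\proofof{Lemma \ref{speed}}
Decreasing $R$ slightly, we may assume that the hypothesis holds for the closed ball. In (i), if this ball meets $S_\gamma$, it lies in $S_{2\gamma}$ and (\ref{confine}) applies. Otherwise $h\mapsto S_\gamma\cup\overline B(y,R-h)$ is a subsolution for $\lambda=1/2$.

In (ii) the ball misses $S_{2\gamma}$. Consider $h\mapsto B(0,R')\setminus\overline B(y,R-Lh)$. Potentials are at most $1$, so comparison with a radial harmonic function in an annulus of width $\gamma$ bounds $\bar h$ on the inner sphere in terms of $N$, $R$ and $\gamma$. This tube is therefore a supersolution for $\lambda=2$ when $L$ and $R'$ are large. In both cases we conclude by the inclusion principle.
\QED

\section{Potentials and local tests}\label{sec:pot}

The upper and lower potentials of $\K$ are
$$
\ou(t,\cdot)=\inf\{u_O:\ \K(t)\subset O\},\qquad
\uu(t,\cdot)=\sup\{u_O:\ S\subset O,\ \overline O\subset\OK(t)\},
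$$
where $O$ ranges over smooth bounded open sets. Both are monotone limits along a sequence of such sets, and $0\le\uu\le\ou\le1$. As functions of $(t,x)$, $\ou$ is upper semicontinuous and $\uu$ is lower semicontinuous. For fixed $t$ both are harmonic in $\OK(t)\setminus S$. The function $\ou(t,\cdot)$ is subharmonic outside $S$ and vanishes outside $\K(t)$. The function $\uu(t,\cdot)$ is positive exactly in the components of $\OK(t)$ that meet $S$.

If $\ou(t,\cdot)$ vanishes below a Lipschitz graph, then it tends to $0$ on the graph, as one sees by comparing it with harmonic functions above slightly lower graphs. We use this without comment when we apply the maximum principle.

Our non-fattening condition is
\begin{equation}\label{NF}
\ou=\uu\quad\text{almost everywhere in }(0,\infty)\times\R^N .
\end{equation}
It implies that, for almost every $t$, the two potentials agree everywhere in $\OK(t)$. We then write $u$ for their common value. We shall see in Section \ref{sec:ae} that (\ref{NF}) holds for all but countably many level sets.

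\begin{Definition}\label{regular}
Assume (\ref{NF}). A point of $\partial\K$ with positive time is regular if, in a neighbourhood of it and after a rotation in space, $\K=\{x_N\ge\Gamma(t,x')\}$, where $\Gamma$ and all its derivatives in $x'$ are Lipschitz in $(t,x')$, and where for almost every $t$
\begin{equation}\label{graphlaw}
\Gamma_t=\sqrt{1+|\nabla\Gamma|^2}\,\big(1-|\nabla u|^2\big)\qquad\text{at every point of the graph.}
\end{equation}
\end{Definition}

The regular points form a relatively open subset of the front. The next lemma replaces the global test tubes by local barriers, which need to be differentiable in time at one instant only.

\begin{Lemma}\label{local}
Let $t_0>0$ and $\Gamma(t,x')=\Gamma_0(x')+(t-t_0)\Gamma_1(x')+o(t-t_0)$ uniformly near $x_0'$, with $\Gamma_0$ smooth and $\Gamma_1$ continuous. Assume that $x_0=(x_0',\Gamma_0(x_0'))\notin S$, and let $V$ be the value of $-\Gamma_1/\sqrt{1+|\nabla\Gamma_0|^2}$ at $x_0'$. Let $\varphi$ be smooth near $x_0$, with $\varphi_N>0$ and $\varphi=0$ on the graph of $\Gamma_0$.
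\begin{enumerate}
\item[(i)] Suppose that $x_0\in\K(t_0)$ and that, near $(t_0,x_0)$, we have $\K\subset\{x_N\ge\Gamma\}$, $\Delta\varphi<0$, and $\ou(t_0,\cdot)\le\varphi$ on $\K(t_0)$. Then $V\le|\nabla\varphi(x_0)|^2-1$.
\item[(ii)] Suppose that $x_0\in\HK(t_0)$ and that, near $(t_0,x_0)$, we have $\HK\subset\{x_N\le\Gamma\}$, $\Delta\varphi>0$, and $\uu(t_0,\cdot)\ge\varphi$. Then $V\ge|\nabla\varphi(x_0)|^2-1$.
\end{enumerate}
\end{Lemma}

\proofof{Lemma \ref{local}}
(i) Let $U$ be a small ball centred at $x_0$. Put $\psi=\varphi+\mu|x-x_0|^2$, with $\mu>0$ so small that $\Delta\psi<0$ and $\psi_N>0$ in $\overline U$. Put $v=V|\nabla\varphi(x_0)|$. The inclusion $\K\subset\{x_N\ge\Gamma\}$ and the continuity of $\Gamma_1$ give
\begin{equation}\label{contact}
\psi(x)+v(t-t_0)\ge\tfrac\mu2|x-x_0|^2-o(|t-t_0|)\qquad\text{for }x\in\K(t)\cap\overline U .
\end{equation}
We have $\ou(t_0,\cdot)<\psi$ on $\K(t_0)\cap\partial U$. By Dini's argument there is a smooth open set $O\supset\K(t_0)$ with $u_O<\psi$ on $\overline O\cap\partial U$.

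Let $\chi$ be a cutoff function, equal to $1$ near $x_0$ and supported in $U\cap O$. Let $g$ be a cutoff function supported in $O\setminus(\overline U\cap\{\psi\le0\})$ and equal to $1$ on $\K(t_0)\cap\overline{\{\chi<1\}}$. By Sard's theorem we can choose $\vartheta\in(0,1)$ so that $0$ is a regular value of
$$
f=\chi\psi+(1-\chi)(g-\vartheta).
$$
The smooth set $\Sigma=\{f>0\}$ satisfies $\K(t_0)\setminus\{x_0\}\subset\Sigma\subset O$ and $\Sigma\cap\overline U\subset\{\psi>0\}$, and $f=\psi$ near $x_0$. The maximum principle gives $u_\Sigma\le\psi$ in $\Sigma\cap U$. Hence $\bar h(x_0,\Sigma)\le|\nabla\varphi(x_0)|^2$.

Fix $\eta>0$. For small $\tau$, minimize
$$
F(t,x)=f(x)+v(t-t_0)+\eta(t-t_0)^2/\tau
$$
over $\K\cap\{|t-t_0|\le\tau\}$. We have $F(t_0,x_0)=0$. By (\ref{contact}) and the closedness of $\K$, $F>0$ on $\K\cap\{|t-t_0|=\tau\}$. So the minimum is attained at a point $(t_\tau,x_\tau)$ with $|t_\tau-t_0|<\tau$. As $\tau\to0$, the minimum tends to $0$ and $x_\tau\to x_0$. The set $\{F\ge\min F\}$ is a test tube that contains $\K$ and touches it at $(t_\tau,x_\tau)$, and its sections converge smoothly to $\overline\Sigma$. Letting $\tau\to0$ in the subsolution inequality, we get
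$$
(v-2\eta)/|\nabla\varphi(x_0)|\le\bar h(x_0,\Sigma)-1 .
$$
Since $\eta$ is arbitrary, (i) follows.

(ii) Take $\psi=\varphi-\mu|x-x_0|^2$. Then $\overline U\cap\{\psi\ge0\}\setminus\{x_0\}\subset\OK(t_0)$. Choose a smooth open set $O\supset S$ with $\overline O\subset\OK(t_0)$ and $u_O>\psi$ on $\partial U\cap\{\psi\ge0\}$. Take $\chi$ supported in $U\setminus\overline O$. Take $g$ supported in $\OK(t_0)$ and equal to $1$ on $\overline O$ and on $\overline U\cap\{\psi\ge0\}\cap\overline{\{\chi<1\}}$. The same formula defines $f$. Now $f<0$ on $\HK(t_0)\setminus\{x_0\}$, and $\Sigma\supset O\cup(U\cap\{\psi>0\})$. Hence $\bar h(x_0,\Sigma)\ge|\nabla\varphi(x_0)|^2$. We conclude as before, maximizing $f+v(t-t_0)-\eta(t-t_0)^2/\tau$ over $\HK\cap\{|t-t_0|\le\tau\}$.
\QED

\section{The linearized problem}\label{sec:lin}

In this section and the next, $\K$ satisfies (\ref{NF}), a number $\kappa\in(0,1)$ is fixed, and $p$ is a measurable function of time with $\kappa\le p\le1/\kappa$. Unless otherwise indicated, constants depend only on $N$ and $\kappa$.

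Near a planar front of slope $p$, the flow linearizes to Laplace's equation with the boundary condition $q_t=2p^2q_N$. We first need a Schauder estimate for this problem. Let $B_r^+=B(0,r)\cap\{y_N>0\}$. We write $\|\cdot\|_{k+\alpha,r}$ for the norm of $L^\infty(-r,0;C^{k,\alpha}(B_r^+))$, and use the same notation for functions on the flat part of the boundary.

\begin{Lemma}\label{schauder}
Let $\alpha\in(0,1)$. There is $\e_1=\e_1(N,\kappa,\alpha)>0$ with the following property. Let $0<r<R\le1$. Assume that $\|q\|_{1+\alpha,R}<\infty$, that the trace of $q$ on $\{y_N=0\}$ is Lipschitz in time, and that for almost every $t\in(-R,0)$
$$
\dv(A\nabla q)=\dv G+G_0\ \text{ in }B_R^+,\qquad q_t=2p^2q_N+B\cdot\nabla q+g\ \text{ on }\{y_N=0\},
$$
where $\|A-I\|_{\alpha,R}+\|B\|_{\alpha,R}\le\e_1$. Put $\mathcal D=\|G\|_{\alpha,R}+\|G_0\|_{0,R}+\|g\|_{\alpha,R}$. Then
$$
\|q\|_{1+\alpha,r}\le C(N,\kappa,\alpha,r,R)\,\big(\|q\|_{0,R}+\mathcal D\big).
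$$
\end{Lemma}

\proofof{Lemma \ref{schauder}}
Suppose first that $A=I$, $B=0$, and that $q$ and the data vanish near $t=-R$ and near $|y|=R$. Extend them by $0$ to the half-space. Let $\zeta$ be the trace of $q$ and write $q=q_1+q_2$, where $q_2$ is the Poisson integral of $\zeta$. Then $q_1$ has zero trace, and the elliptic Schauder estimate \cite{gt83} bounds $\nabla q_1$ in $C^\alpha$ by $C\mathcal D$. In the time variable $\sigma=2\int p^2dt$, the trace solves
$$
\zeta_\sigma+(-\Delta)^{1/2}\zeta=F:=\partial_Nq_1+g/(2p^2)\qquad\text{in }\R^{N-1}.
$$
The Poisson semigroup is a contraction in $L^\infty$, and it multiplies the sup norm of the $j$-th Littlewood--Paley block by at most $Ce^{-c2^j\sigma}$. By Duhamel's formula, $|\zeta|\le C\mathcal D$ and the $j$-th block of $\zeta$ is at most $C2^{-j(1+\alpha)}\mathcal D$. So $\zeta$ is bounded by $C\mathcal D$ in $C^{1,\alpha}$, and $\|q\|_{1+\alpha,R}\le C\mathcal D$. This bound persists for general $A$ and $B$ when $\e_1$ is small, because the extra terms can be absorbed on the left.

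In general, let $r\le r_1<r_2\le R$, and apply this bound to $\chi q$, where $\chi$ is a space-time cutoff function adapted to $r_1$ and $r_2$. The commutators involve only the $C^1$ norm of $q$. After interpolation we obtain, for some $m$,
$$
\|q\|_{1+\alpha,r_1}\le C(r_2-r_1)^{-3}\big(\|q\|_{1,r_2}+\mathcal D\big)
\le\tfrac12\|q\|_{1+\alpha,r_2}+C(r_2-r_1)^{-m}\big(\|q\|_{0,R}+\mathcal D\big).
$$
The usual iteration over a sequence of radii gives the result.
\QED

\begin{Definition}
A moving plane is a triple $(e,X,p)$, where $e$ is a unit vector and $X(t)=x_0+a(t)e$ with $a$ Lipschitz. Its height function is $P(t,x)=(x-X(t))\cdot e$. It is a wave if $a'=1-p^2$.

We say that $\K$ is $\e$-flat at scale $r$ and time $t_0>r$ with respect to this plane if, for $t\in[t_0-r,t_0]$, the ball $B(X(t),r)$ misses $S$ and, in this ball,
\begin{eqnarray}
&&\K(t)\subset\{P\ge-\e r\},\quad\HK(t)\subset\{P\le\e r\}\qquad\text{for every }t,\label{F1}\\
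&&\uu\ge p\,(P-\e r),\quad\ou\le p\,(P+\e r)\text{ on }\K(t)\qquad\text{for almost every }t.\label{F2}
\end{eqnarray}
\end{Definition}

Rigid motions and the scaling $u\mapsto u(t_0+rt,x_0+rx)/r$ preserve Lemma \ref{local}. They also preserve Lemma \ref{speed}, up to the value of $L$ and the range of $R$, which will play no quantitative role. We can therefore {\it normalize} to $r=1$, $t_0=0$, $e=e_N$ and $X(t)=a(t)e_N$. We then work in the moving coordinates $y=x-X(t)$ and write $y^+=(y',\max(y_N,0))$. For almost every $t$ we define $w$ by
$$
u=p\,(y_N+\e w)\qquad\text{in }\{|y|<1,\ y_N>\e\}.
$$
This function is harmonic in $y$, and $|w|\le1$.

Let $0<\rho\le1/4$, $D=\{|\xi'|\le1/2,\ 0\le\xi_N\le\rho\}$ and $[t_1,t_2]\subset[-1,0]$. We call a function $Z$ on $[t_1,t_2]\times D$ {\it admissible with bound} $M\ge2$ if two conditions hold. For almost every $t$ it is smooth in $\xi$, and its derivatives of order at most $2$ are bounded by $M$. Its trace $\zeta$ on $\{\xi_N=0\}$ is Lipschitz in time, and $\zeta_t$ is Lipschitz in $\xi'$ uniformly in $t$.

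\begin{Lemma}\label{compare}
There is $c_1>0$ such that the following holds. Let $\K$ be $\e$-flat with respect to a normalized moving plane. Let $Z$ be admissible with bound $M$, and let $0<\delta\le1$ satisfy $\e M^2\le c_1\delta\rho$. Assume that $\zeta(t_1,\cdot)\ge2$ and that, for almost every $t$,
$$
\begin{array}{l}
\Delta Z\le-\delta\ \text{ in }D,\qquad Z\ge w+\delta\ \text{ on }\{\xi_N=\rho\},\qquad Z\ge2\ \text{ on }\{|\xi'|=1/2\},\\[1mm]
\zeta_t\ge2p^2Z_N+\e^{-1}(a'-1+p^2)+\delta\ \text{ on }\{\xi_N=0\}.
\end{array}
$$
Then, in the region $|y'|\le1/2$, $|y_N|\le\rho/2$, we have $\K(t)\subset\{y_N\ge-\e\zeta\}$ for every $t\in[t_1,t_2]$, and
$$
\ou\le p\,\big(y_N+\e Z(t,y^+)+\e\delta\big)\quad\text{on }\K(t)\quad\text{for almost every }t .
$$
If the five inequalities assumed on $Z$ and $\zeta$ are reversed, with $-2$ and $-\delta$ in place of $2$ and $\delta$, then in the same region $\HK(t)\subset\{y_N\le-\e\zeta\}$ for every $t$, and $\uu\ge p\,(y_N+\e Z(t,y^+)-\e\delta)$ for almost every $t$.
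\end{Lemma}

\proofof{Lemma \ref{compare}}
For $0\le m\le M+1$ and almost every $t$, the map
$$
\Psi_m(\xi)=\big(\xi',\ \xi_N-\e Z(t,\xi)-\e m\big)
$$
is a diffeomorphism of $D$ onto its image. Define $\varphi_m$ on this image by $\varphi_m(\Psi_m(\xi))=p\,\xi_N$. Differentiating this identity, we find, for small $c_1$,
\begin{equation}\label{phi}
\Delta\varphi_m=p\,\big(\e\Delta Z+O(\e^2M^2)\big)<0,\qquad|\nabla\varphi_m|^2=p^2\big(1+2\e Z_N+O(\e^2M^2)\big).
\end{equation}
Let $m(t)$ be the least $m\ge0$ such that $\K(t)\cap\{|y'|\le1/2,\ |y_N|\le1/2\}$ lies in $\{y_N\ge-\e(\zeta+m)\}$. By (\ref{F1}), $m(t)\le M+1$ and $m(t_1)=0$.

{\it Step 1: for almost every $t$, $\ou\le\varphi_m$ in $\Psi_m(D)$, where $m=m(t)$.} We check this on the boundary. Below the bottom, $\ou$ vanishes. On the side, (\ref{F2}) gives
$$
\ou/p\le\max\big(\xi_N-\e(Z+m)+\e,\,0\big)\le\xi_N .
$$
Near the top $|\nabla w|\le C/\rho$, so at the point $\Psi_m(\xi',\rho)$ we have
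$$
\ou/p\le\rho-\e(Z+m)+\e w(\xi',\rho)+C\e^2M/\rho\le\rho .
$$
The claim follows from (\ref{phi}) and the maximum principle.

{\it Step 2: $m(t)-L't$ is nonincreasing for some finite $L'$.} For $|y'|>1/2-1/M$ we have $\zeta>1$, so the inclusion that defines $m$ holds automatically there. At the other points, the graph $y_N=-\e(\zeta+m(t))$ is touched from below by balls of a fixed small radius. These balls and their downward translates miss $\K(t)$, as long as they stay in $\{|y|<1\}$. Apply Lemma \ref{speed}(ii) to them. Since $a$ and $\zeta$ are Lipschitz in time, we get $m(t+h)\le m(t)+L'h$ for all $h$ below a fixed threshold, which proves the claim.

{\it Step 3: $m\equiv0$.} By Step 2, $m$ is differentiable almost everywhere and $m(t)\le\int_{t_1}^tm'$. Consider a time at which $m$ and $a$ are differentiable, $\zeta$ is differentiable uniformly in $\xi'$, and all the above inequalities hold. Almost every time has these properties. If $m=0$ at that time, then $m'=0$. If $m>0$, the graph $\Gamma=a-\e(\zeta+m)$ touches $\K$ at a point with $|y'|<1/2$. We apply Lemma \ref{local}(i) there to a smooth extension of $\varphi_m$. With (\ref{phi}) this gives
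$$
-a'+\e\zeta_t+\e m'\le\sqrt{1+\e^2|\nabla\zeta|^2}\,\big(|\nabla\varphi_m|^2-1\big)\le p^2-1+2\e p^2Z_N+C\e^2M^2 .
$$
Hence $m'\le-\delta+C\e M^2<0$. Thus $m'\le0$ almost everywhere, and $m\equiv0$.

Finally, a point $y$ of $\K(t)$ in the stated region has the form $\Psi_0(\xi)$ with $|\xi-y^+|\le\e M$. By Step 1,
$$
\ou/p\le\xi_N=y_N+\e Z(t,\xi)\le y_N+\e Z(t,y^+)+\e\delta .
$$

The second statement is proved in the same way. One raises the graph until it lies above $\HK(t)$, and uses Lemma \ref{speed}(i) and Lemma \ref{local}(ii). In Step 1, $\uu$ is nonnegative and harmonic above the raised graph, while $\varphi$ is subharmonic. Below the graph $y_N=-\e\zeta$, the asserted lower bound for $\uu$ is nonpositive and hence trivial.
\QED

\section{Flat fronts are smooth}\label{sec:flat}

We first show that a plane which stays close to the front must nearly be a wave.

\begin{Lemma}\label{wave}
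Let $\e$ be small, and let $\K$ be $\e$-flat at scale $r$ and time $t_0$ with respect to $(e,X,p)$. Then $\K$ is $C\e$-flat at scale $r/2$ and time $t_0$ with respect to a wave $(e,\tilde X,p)$ with $|\tilde X-X|\le C\e r$.
\end{Lemma}

\proofof{Lemma \ref{wave}}
Normalize, and let $b$ be the primitive of $\e^{-1}(a'-1+p^2)$ with $b(0)=0$. Put
$$
Q(\xi)=2+40|\xi'|^2+60N\xi_N(1-\xi_N),\qquad\Lambda=1+120N/\kappa^2 .
$$
Consider an interval $[t_1,t_2]\subset[-1,0]$ of length at most $1/\Lambda$ on which $|b-b(t_1)|\le10$. Lemma \ref{compare}, with $\rho=1/4$ and $\delta=1$, applies on it to the two functions
$$
Z^\pm=b(t)-b(t_1)\pm\big(Q(\xi)+\Lambda(t-t_1)\big).
$$
On the line $y'=0$, its conclusions and (\ref{F1}) give $Z^+(t,0)\ge-1$ and $Z^-(t,0)\le1$. Hence $|b-b(t_1)|\le4$ on $[t_1,t_2]$. By continuity the value $10$ is never reached on an interval of length $1/\Lambda$. So $|b|\le4(\Lambda+1)$ on $[-1,0]$, and $\tilde a=a-\e b$ defines the required wave.
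\QED

\begin{Lemma}\label{improve}
There are $\eta,\e_2\in(0,1)$ and $C$ with the following property. Let $\e\le\e_2$. Let $\K$ be $\e$-flat at scale $r$ and time $t_0$ with respect to a wave $(e,X,p)$ such that $(t_0,X(t_0))\in\partial\K$. Then $\K$ is $\eta^{1/4}\e$-flat at scale $\eta r$ and time $t_0$ with respect to a wave $(\tilde e,\tilde X,\tilde p)$, where
$$
\tilde X(t_0)=X(t_0),\qquad|\tilde e-e|+|\tilde p/p-1|\le C\e .
$$
\end{Lemma}

\proofof{Lemma \ref{improve}}
Normalize with $a(0)=0$. Define $\rho$ by $\e=\rho^{2N+7}$, and put $\delta=\rho^3$.

{\it Step 1: the linear problem in a thin layer.} Let $f(t,y')=\chi(y')w(t,y',\rho)$, where $\chi$ is a cutoff function equal to $1$ for $|y'|\le1/2$ and supported in $|y'|<3/4$. Then $|D^kf|\le C_k\rho^{-k}$. We look for $z$, with trace $\zeta$ on $\{y_N=0\}$, such that
$$
\Delta z=0\ \text{ in }\R^{N-1}\times(0,\rho),\qquad z=f\ \text{ on }\{y_N=\rho\},\qquad\zeta_t=2p^2z_N,\qquad\zeta(-1,\cdot)=0 .
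$$
After a Fourier transform in $y'$, this is the ordinary differential equation
$$
\hat\zeta_t=2p^2|\omega|\coth(\rho|\omega|)\Big(\frac{\hat f}{\cosh(\rho|\omega|)}-\hat\zeta\Big).
$$
Since $|\hat f|\le C$, its solution satisfies $|\hat\zeta|\le C/\cosh(\rho|\omega|)$. Therefore $|D^k\zeta|\le C_k\rho^{1-N-k}$. Elliptic estimates at scale $\rho$ give the same bounds for the space derivatives of $z$.

{\it Step 2: $z$ approximates the solution.} Let $M_0=\sup|z|+2\le C\rho^{1-N}$ and
$$
E=2M_0\,e^{-2\kappa^2(t+1)/\rho}\Big(1-\frac{\xi_N}\rho\Big)+2M_0\,e^{(|\xi'|^2-1/4)/(2\rho)}\cos\frac{\xi_N}\rho+\delta\,(3+t-\xi_N^2).
$$
All three terms are nonnegative on $[-1,0]\times D$. The first is harmonic and satisfies the inequality $\partial_t\ge2p^2\partial_N$ on $\{\xi_N=0\}$, because $p\ge\kappa$. The Laplacian of the second equals that term times $(|\xi'|^2+(N-1)\rho-1)/\rho^2$, which is negative for small $\rho$. Its normal derivative vanishes on $\{\xi_N=0\}$. It follows that
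$$
\Delta E\le-\delta\ \text{ in }D,\qquad E_t\ge2p^2E_N+\delta\ \text{ on }\{\xi_N=0\},\qquad E\ge\delta .
$$
Moreover $E\ge M_0$ on $\{|\xi'|=1/2\}$ and on $\{t=-1,\ \xi_N=0\}$.

The functions $z\pm E$ are admissible with bound $M=C\rho^{-N-1}$, and $\e M^2=C^2\rho^5\le c_1\delta\rho$ for small $\e$. So Lemma \ref{compare} applies to both. For $t\ge-1/2$ and $|\xi'|\le1/4$, the first two terms of $E$ are exponentially small in $1/\rho$, so that $E\le4\delta$. Hence, for $t\ge-1/2$, $|y'|\le1/4$ and $|y_N|\le\rho/2$,
\begin{equation}\label{approx1}
\K(t)\subset\{y_N\ge-\e\zeta-4\e\delta\},\qquad\HK(t)\subset\{y_N\le-\e\zeta+4\e\delta\},
\end{equation}
and, for almost every such $t$,
\begin{equation}\label{approx2}
\uu\ge p\,\big(y_N+\e z(y^+)-5\e\delta\big),\qquad\ou\le p\,\big(y_N+\e z(y^+)+5\e\delta\big)\ \text{ on }\K(t).
\end{equation}
In particular $|w-z|\le5\delta$ for $\e<y_N\le\rho/2$. Since $\e|\nabla z|\le1$, we also get $|z|\le C$ for $0\le y_N\le\rho/2$.

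{\it Step 3: an expansion.} Let $\theta(y_N)$ be a cutoff function at scale $\rho$, equal to $1$ for $y_N\le\rho/8$ and to $0$ for $y_N\ge\rho/4$. Put $W=\theta z+(1-\theta)w$. Since $z-w$ is harmonic and $O(\delta)$ around the transition layer, $|\Delta W|\le C\delta/\rho^2\le C$ in $B^+_{1/5}$. Also $|W|\le C$, and $W_t=2p^2W_N$ on $\{y_N=0\}$. Lemma \ref{schauder} with $\alpha=1/2$ gives $\|W\|_{3/2,1/10}\le C$. The bound on the trace $\zeta$ then holds for every $t\in[-1/10,0]$, by continuity.

Set $b(t)=\zeta(t,0)$, $\beta(t)=W_N(t,0)$ and $\ell=\nabla\zeta(0,0)\in\R^{N-1}$, so that $b'=2p^2\beta$. Since $(0,0)\in\partial\K$, (\ref{approx1}) gives $|b(0)|\le4\delta$. We have
$$
\zeta(t,y')-b(t)=\zeta(0,y')-b(0)-\int_t^02p^2\big(W_N(\tau,y',0)-W_N(\tau,0)\big)\,d\tau .
$$
Consequently, for $-\eta\le t\le0$ and $y\in B^+_{2\eta}$,
\begin{equation}\label{taylor}
\big|W(t,y)-b(t)-\ell\cdot y'-\beta(t)y_N\big|\le C\eta^{3/2}.
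\end{equation}
This holds for almost every $t$, and for every $t$ when $y_N=0$.

{\it Step 4: the new wave.} Let $\tilde e$ be the unit vector in the direction of $(\e\ell,1)$. Let $\tilde p=p(1+\e\beta)$, and define $\tilde X=\tilde a\tilde e$ by $\tilde a'=1-\tilde p^2$, $\tilde a(0)=0$. Then $\tilde a'=a'-\e b'+O(\e^2)$, so $\tilde a=a-\e b+O(\e\delta)$. The new height function satisfies
\begin{eqnarray*}
\tilde P&=&y_N+\e(b+\ell\cdot y')+O(\e\delta),\\
\tilde p\,\tilde P&=&p\,\big(y_N+\e(b+\ell\cdot y'+\beta y_N)+O(\e\delta)\big).
\end{eqnarray*}
We compare these formulas with (\ref{approx1})--(\ref{taylor}). Recall that $|W-w|\le5\delta$ for $y_N>\e$, and note that there is nothing to prove for $y_N<-C\e$. We obtain (\ref{F1}) and (\ref{F2}) for the new wave, in $[-\eta,0]\times\{|y|<2\eta\}$, with the error $C\e(\eta^{3/2}+\delta)$. This is at most $\e\eta^{5/4}$ if we first fix $\eta$ small and then $\e_2$ small. Finally $|\tilde X-X|\le C\e<\eta$, so the region contains the balls $B(\tilde X(t),\eta)$.
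\QED

\begin{Proposition}\label{graph}
There is $\e_3>0$ such that the following holds. Let $\K$ be $\e$-flat with respect to a normalized wave, with $\e\le\e_3$. Then, in $\{-1/10<t\le0,\ |y|<1/10\}$, we have $\K=\{x_N\ge\Gamma\}$ and $\OK=\{x_N>\Gamma\}$. The function $\Gamma$ satisfies (\ref{graphlaw}), and $|D^{k+1}_{x'}\Gamma|+|D^k_{x'}\Gamma_t|\le C_k$ for all $k\ge0$.
\end{Proposition}

\proofof{Proposition \ref{graph}}
Put $\alpha=1/4$.

{\it Step 1: the front is a $C^{1,\alpha}$ graph.} Let $(t_1,x_1)$ be a point of the front with $t_1\ge-1/2$ and $|x_1-X(t_1)|\le1/4$. Translate the wave so that it passes through this point. Then $\K$ is $4\e$-flat at scale $1/2$ and time $t_1$. We iterate Lemma \ref{improve} with $\kappa/2$ in place of $\kappa$. This is allowed for small $\e_3$, because the relative changes of the slope are summable, with sum $O(\e)$.

For every $r\le1/2$ we obtain a wave $(e_r,X_r,p_r)$ with $X_r(t_1)=x_1$, with respect to which $\K$ is $C\e r^\alpha$-flat at scale $r$ and time $t_1$. The directions converge to a vector $e_0$, with $|e_r-e_0|\le C\e r^\alpha$ and $|e_0-e_N|\le C\e$. So, in $B(x_1,r)$, the set $\K(t_1)$ agrees with a fixed half-space up to an error $C\e r^{1+\alpha}$, and so does $\OK(t_1)$.

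By (\ref{F1}), each vertical line meets the front at each time. It follows that, for $t\ge-1/2$ and $|y|<1/5$, we have $\K=\{x_N\ge\Gamma\}$ and $\OK=\{x_N>\Gamma\}$, with $\|\Gamma(t,\cdot)-a(t)\|_{C^{1,\alpha}}\le C\e$. By (\ref{F2}) and the boundary Schauder estimate, for almost every $t$,
\begin{equation}\label{c1a}
\|u/p-y_N\|_{C^{1,\alpha}(\K(t)\cap\{|y|<1/6\})}\le C\e .
\end{equation}

{\it Step 2: the equation holds.} Let $x_1=(x',\Gamma(t_1,x'))$ and let $h>0$ be small. Take $r$ equal to a large fixed multiple of $h$. By (\ref{F1}) at scale $r$,
$$
\Gamma(t_1,x')-\Gamma(t_1-h,x')=\frac1{e_r\cdot e_N}\int_{t_1-h}^{t_1}(1-p_r^2)\,dt+O(h^{1+\alpha}).
$$
Thus $\Gamma$ is Lipschitz in time, and $\nabla\Gamma$ is continuous by interpolation. The factor in front of the integral is $\sqrt{1+|\nabla\Gamma(t_1,x')|^2}+O(h^\alpha)$. By (\ref{F2}) at scale $r$ and (\ref{c1a}),
$$
p_r(t)=|\nabla u|(t,x',\Gamma(t,x'))+O(h^\alpha)\qquad\text{for almost every }t\in[t_1-h,t_1].
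$$
Summing over finer and finer partitions of a time interval, we get the integrated form of (\ref{graphlaw}) for every $x'$. Since the right-hand side of (\ref{graphlaw}) is continuous in $x'$, uniformly in $t$, this is (\ref{graphlaw}).

{\it Step 3: higher derivatives.} We use the hodograph transform of \cite{kn77}. Define $v(t,\xi)$ for $\xi\in B^+_{1/7}$ by $u\big(t,X(t)+(\xi',v)\big)=p\,\xi_N$. By (\ref{c1a}), $\|v-\xi_N\|_{1+\alpha,1/7}\le C\e$, and the trace of $v$ is $\Gamma-a$. We have
$$
\dv DF(\nabla v)=0\ \text{ in }B^+_{1/7},\qquad v_t=H(t,\nabla v)\ \text{ on }\{\xi_N=0\},
$$
where, for $\varsigma=(\varsigma',\varsigma_N)\in\R^N$,
$$
F(\varsigma)=\frac{1+|\varsigma'|^2}{2\varsigma_N},\qquad
H(t,\varsigma)=-a'+(1+|\varsigma'|^2)^{1/2}-p^2\,\frac{(1+|\varsigma'|^2)^{3/2}}{\varsigma_N^2}.
$$
Note that $D^2F(e_N)=I$ and $D_\varsigma H(t,e_N)=2p^2e_N$. Hence a tangential difference quotient of $v$ solves the problem of Lemma \ref{schauder} with $\mathcal D=0$ and $\|A-I\|_\alpha+\|B\|_\alpha\le C\e$. It is therefore bounded in $L^\infty C^{1,\alpha}$ on a smaller cylinder, independently of the step. So the trace of $v$ is in $L^\infty C^{2,\alpha}$, and by elliptic regularity so is $v$.

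Suppose now that $v\in L^\infty C^{k,\alpha}$ with $k\ge2$. Differentiate the problem $k-1$ times tangentially and take a difference quotient. We obtain the problem of Lemma \ref{schauder} again, with the same smallness of $A-I$ and $B$, and with $G$ and $g$ bounded in $L^\infty C^\alpha$. Hence $v\in L^\infty C^{k+1,\alpha}$ on a slightly smaller cylinder. The bounds on $\Gamma$ follow by induction, and those on $\Gamma_t$ follow from the boundary equation.
\QED

In the next theorem, flatness is required of the sets only. No closeness of $u$ to a linear function and no continuity in time are assumed.

\begin{Theorem}\label{flat}
For every $\kappa\in(0,1)$ there are $\e_0,\theta>0$, depending only on $N$ and $\kappa$, with the following property. Let $\K$ be a closed solution satisfying (\ref{NF}). Let $0<r<t_0$ and $B(x_0,r)\cap S=\emptyset$. Let $P=(x-x_0)\cdot e+V(t-t_0)$, where $|e|=1$ and $8\kappa|V|\le1$. Assume that, for $|t-t_0|\le\kappa r$,
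\begin{eqnarray}
&&\K(t)\cap B(x_0,r)\subset\{P\ge-\e_0r\},\qquad\HK(t)\cap B(x_0,r)\subset\{P\le\e_0r\},\label{H1}\\
&&\sup_{B(x_0,r/2)}\uu(t,\cdot)\ge\kappa r,\qquad\sup_{B(x_0,r)}\ou(t,\cdot)\le r/\kappa .\label{H2}
\end{eqnarray}
Then every point of the front with $|t-t_0|<\theta r$ and $|x-x_0|<\theta r$ is regular. In this region the front is the graph of a function $\Gamma$ in the direction $e$, and
$$
|D^{k+1}_{x'}\Gamma|+|D^k_{x'}\Gamma_t|\le C(N,\kappa,k)\,r^{-k}\qquad\text{for all }k\ge0 .
$$
\end{Theorem}

\proofof{Theorem \ref{flat}}
Rescale so that $r=1$, $(t_0,x_0)=(0,0)$ and $e=e_N$, and write $\e=\e_0$. Put $X(t)=-Vte_N$ and $y=x-X(t)$. Then $y_N=P$, and $|X(t)|\le1/8$ for $|t|\le\kappa$.

Fix such a time at which the two potentials agree. The subharmonic function $\ou$ is at most $1/\kappa$ and vanishes for $y_N<-\e$. Hence
\begin{equation}\label{lingrowth}
\ou\le C\max(y_N+\e,0)\qquad\text{for }|y|\le13/16 .
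\end{equation}
By (\ref{H2}) and (\ref{lingrowth}), $u\ge\kappa/2$ at some point with $|y|\le5/8$ and $y_N\ge c$. The Harnack inequality then gives $u\ge c$ at $y=e_N/2$.

Let $H$ be the bounded harmonic function in the half-ball $\{|y-\e e_N|<3/4,\ y_N>\e\}$ that vanishes on the flat part of the boundary and equals $u$ on the curved part. By (\ref{lingrowth}), $0\le u-H\le C\e$. Let $p(t)$ be the value of $H_N$ at $y=\e e_N$. It is measurable in $t$, and $c\le p\le C$ by Hopf's lemma. By reflection,
$$
|H-p\,(y_N-\e)|\le C|y-\e e_N|^2 .
$$
Together with (\ref{lingrowth}), this gives (\ref{F2}) in $\{|y|<\sqrt\e\}$ with the error $C\e$.

So $\K$ is $C\sqrt\e$-flat at scale $\sqrt\e$ and time $\sqrt\e/40$ with respect to $(e_N,X,p)$. Fix $\e$ small, and apply Lemma \ref{wave} and Proposition \ref{graph} with a smaller constant in place of $\kappa$. The centre of the wave is within $C\e$ of $X$. Therefore the region where the front is a smooth graph contains a neighbourhood of $(0,0)$ whose size depends only on $N$ and $\kappa$.
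\QED

\begin{Corollary}\label{eventual}
Let $\K$ be a closed solution satisfying (\ref{NF}). Let $\Omega\supset S$ be a bounded open set with $C^2$ boundary, all of whose components meet $S$, and let $d$ be its signed distance function. Assume that, for every $\delta>0$,
$$
\{d<-\delta\}\subset\OK(t)\subset\K(t)\subset\{d<\delta\}\qquad\text{for all large }t .
$$
Then after some finite time every point of the front is regular, and the front converges to $\partial\Omega$ in $C^\infty$.
\end{Corollary}

\proofof{Corollary \ref{eventual}}
Both potentials converge uniformly to $u_\Omega$. By Hopf's lemma, $|\nabla u_\Omega|$ lies between two positive constants on $\partial\Omega$. So we can fix $\kappa$, and then a small $r$, such that (\ref{H1}) and (\ref{H2}) hold with $V=0$ for all $x_0\in\partial\Omega$ and all large $t_0$. The uniform bounds of Theorem \ref{flat} turn Hausdorff convergence into $C^\infty$ convergence.
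\QED

\section{The front is smooth almost everywhere}\label{sec:ae}

We call $(t_0,x_0)\in\partial\K$ a {\it tangent point}, with inner normal $e$ and velocity $V$, if the function $P=(x-x_0)\cdot e+V(t-t_0)$ satisfies
$$
P\ge-o(\varrho)\ \text{ on }\K,\qquad P\le o(\varrho)\ \text{ on }\HK,\qquad\text{as }\varrho=|x-x_0|+|t-t_0|\to0 .
$$
At such a point, $x_0+re$ belongs to one and the same component of $\OK(t_0)$ for all small $r>0$. We call the point {\it wet} if this component meets $S$, and {\it dry} otherwise.

Condition (\ref{H1}) holds at all small scales around a tangent point. To obtain (\ref{H2}) we use the following form of Dahlberg's theorem.

\begin{Lemma}\label{dahlberg}
Let $D=\{x_N>g(x')\}$ with $g$ Lipschitz. For $\Hd$-almost every $x_0\in\partial D$ there is a constant $C$ such that the following holds for $0<2r\le R\le1$.
\begin{enumerate}
\item[(i)] If $v\ge0$ is harmonic in $D\cap B(x_0,R)$, then $v(x_0+re_N)\ge\dfrac r{CR}\,v\big(x_0+\tfrac R2e_N\big)$.
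\item[(ii)] If $v\ge0$ is subharmonic in $B(x_0,R)$ and vanishes outside $\overline D$, then $\displaystyle\sup_{B(x_0,r)}v\le\frac{Cr}R\sup_{B(x_0,R)}v$.
\end{enumerate}
\end{Lemma}

\proofof{Lemma \ref{dahlberg}}
The statement is local, so we may replace $D$ by a large bounded Lipschitz piece of it. Let $G$ and $\omega$ be its Green function and its harmonic measure, with a distant pole. By \cite{dahlberg77}, $G(x_0+re_N)$ is comparable to $r^{2-N}\omega(B(x_0,r))$, and $\omega$ and $\Hd$ are mutually absolutely continuous on the boundary. By differentiation of measures, for almost every $x_0$ the ratio $G(x_0+re_N)/r$ stays between two positive constants for $0<r\le1$. The boundary Harnack principle and the Carleson estimate \cite{cfms81} then give (i) and (ii) for positive harmonic functions that vanish on $\partial D$. The general case follows by the maximum principle and the interior Harnack inequality.
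\QED

\begin{Theorem}\label{tangent}
Let $\K$ be a closed solution satisfying (\ref{NF}). Let $t_0>0$ be a time at which $\ou=\uu$ in $\OK(t_0)$. Outside a set of $\Hd$-measure zero, every wet tangent point at time $t_0$ is regular, and every dry tangent point at time $t_0$ has velocity $-1$.
\end{Theorem}

\proofof{Theorem \ref{tangent}}
{\it Step 1: two Lipschitz domains.} Approximate the normals by a finite set of directions and bound the velocities by integers. In this way we cover the tangent points at time $t_0$ by countably many sets $E$ of the following kind. After a rotation, there are $L\ge1$ and $0<\delta<\min(1,t_0,\gamma/3)$ such that $E$ has diameter at most $\delta$ and, for every $x_1\in E$,
$$
\begin{array}{l}
\{(x-x_1)_N>|(x-x_1)'|+L|t-t_0|\}\subset\OK,\\[1mm]
\{(x-x_1)_N<-|(x-x_1)'|-L|t-t_0|\}\cap\K=\emptyset
\end{array}
$$
in the region $|x-x_1|\le3\delta$, $L|t-t_0|\le\delta$. Put
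$$
g^+(x')=\inf_{x_1\in E}\big(x_{1,N}+|x'-x_1'|\big),\qquad g^-(x')=\sup_{x_1\in E}\big(x_{1,N}-|x'-x_1'|\big),
$$
and $D^\pm=\{x_N>g^\pm(x')\}$. No point of $E$ lies in the cones of another, so $E\subset\partial D^+\cap\partial D^-$.

Let $x_0\in E$ be a point at which Lemma \ref{dahlberg} holds for both domains. Almost every point of $E$ is of this type. Write $h=L|t-t_0|$ and assume $h\le\delta$. The cone conditions say that, in $B(x_0,\delta)$, the function $\uu(t,\cdot+he_N)$ is harmonic in $D^+$ and the function $\ou(t,\cdot-he_N)$ vanishes outside $\overline{D^-}$. The two domains do not depend on $t$. Lemma \ref{dahlberg}(ii) therefore gives, with a constant independent of $t$,
\begin{equation}\label{upper}
\sup_{B(x_0,r)}\ou(t,\cdot)\le\frac{Cr}R\sup_{B(x_0,2R)}\ou(t,\cdot)\qquad\text{for }h\le r\le R/4,\quad R\le\delta .
\end{equation}

{\it Step 2: wet points.} If $x_0$ is wet, then $\uu(t_0,x_0+\frac\delta2e_N)>0$. By lower semicontinuity, $\uu(t,x_0+(\frac\delta2+h)e_N)$ is bounded below by a positive constant for $t$ near $t_0$. Lemma \ref{dahlberg}(i) gives $c>0$ such that
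$$
\uu\big(t,x_0+(r/4+h)e_N\big)\ge cr\qquad\text{for small }r\text{ and }h<r/4 .
$$
Combine this with (\ref{upper}) for $R=\delta$, using $\ou\le1$. We find $\kappa>0$ with $8\kappa|V|\le1$ such that (\ref{H2}) holds for all small $r$. For small $r$, (\ref{H1}) also holds with the corresponding $\e_0$. By Theorem \ref{flat}, $(t_0,x_0)$ is regular.

{\it Step 3: dry points.} Let $x_0$ be dry. By (\ref{upper}), $\ou(t_0,\cdot)\le CR$ in $B(x_0,4R)$ for small $R$. In this ball $\ou(t_0,\cdot)$ vanishes outside a strip of width $o(R)$, because it equals $\uu(t_0,\cdot)=0$ in the dry component. The mean value inequality gives $\ou(t_0,\cdot)=o(R)$ on $\overline B(x_0,2R)$. By upper semicontinuity, the same bound holds for $t$ in a neighbourhood of $t_0$ that depends on $R$. In (\ref{upper}) let $r\to0$ and then $R\to0$. We conclude that $\ou=o(r)$ in $\{L|t-t_0|\le r,\ |x-x_0|<r\}$.

Rescale this cylinder by $r$ around $(t_0,x_0)$, and rotate so that the inner normal is $e_N$. Then $\K\subset\{x_N+Vt\ge-\e\}$ and $\ou\le\e$ in the rescaled cylinder, where $\e\to0$ as $r\to0$. The minimum $\mu$ of $x_N+Vt+|x'|^2+t^2$ over $\K$ in this cylinder is at most $0$. It is attained at a point $(t_1,x_1)$ that tends to the origin as $r\to0$. So the graph $\Gamma=\mu-Vt-|x'|^2-t^2$ touches $\K$ from below at $(t_1,x_1)$.

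Let $\varphi$ solve $\Delta\varphi=-\e$ in $B(0,1/2)\cap\{x_N>\Gamma(t_1,x')\}$, with $\varphi=0$ on the graph and $\varphi=\e$ on the rest of the boundary. Then $\ou(t_1,\cdot)\le\varphi$ and $0<|\nabla\varphi(x_1)|\le C\e$. Lemma \ref{local}(i) gives $V+o(1)\le C\e^2-1$, so that $V\le-1$. The opposite inequality follows from Lemma \ref{speed}(i), applied to the balls with centre $x_0+re$ and radius $r-o(r)$.
\QED

It remains to produce tangent points. Let $\Phi_0\in C^2(\R^N)$ tend to $+\infty$ at infinity. Let $J=[s_0,s_1]$ be an interval of regular values of $\Phi_0$, with $s_0>\max_S\Phi_0$. For $s\in J$, let $\K_s$ be the maximal solution with initial set $\Omega^s=\{\Phi_0<s\}$. These solutions increase with $s$, and (\ref{confine}) holds for all of them with the same $\gamma$ and $R_0$.

\begin{Proposition}\label{separation}
For every $T>1$ there are $c,\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$ and $s,s+\delta\in J$. Let $\mathcal L$ be any supersolution with initial set $\Omega^{s+\delta}$. Then
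$$
\K_s(t')+\overline B(0,c\delta)\subset\mathcal L^\circ(t)\qquad\text{whenever }\ 1/T\le t\le T,\quad|t'-t|\le c\delta .
$$
\end{Proposition}

\proofof{Proposition \ref{separation}}
We first recall how $\bar h$ behaves under translations; compare \cite[Section 2.2]{cl07}. Let $\Sigma\supset S_{2\gamma}$ have $C^2$ boundary, let $z$ be small, and let $C_0$ be the Lipschitz constant of $u_{S_\gamma}$. On $S+z$ we have $u_\Sigma\ge u_{S_\gamma}\ge1-C_0|z|$. Since $u_\Sigma$ is superharmonic in $\Sigma$, this gives $u_\Sigma\ge(1-C_0|z|)\,u_{\Sigma-z}(\cdot-z)$ in $\Sigma$. Hence
\begin{equation}\label{translate}
\bar h(x-z,\Sigma-z)\le(1-C_0|z|)^{-2}\,\bar h(x,\Sigma)\qquad\text{for }x\in\partial\Sigma .
\end{equation}

We now enlarge $\K_s$ and compensate for the loss in (\ref{translate}) by slowing down time. Let $r_0=c_0\delta$ and $0\le h\le2r_0$, with $c_0$ to be fixed. Set
$$
r(t)=r_0e^{-3C_0t},\qquad\tau(t)=t+h+r(t)-r_0,\qquad\tilde\K(t)=\K_s(\tau(t))+\overline B(0,r(t)).
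$$
For small $\delta_0$ we have $\tau'=1+r'=1-3C_0r\in(1/2,1)$. The tube $\tilde\K$ is closed and left lower semicontinuous.

Let a test tube $\Sigma\supset\tilde\K$ touch $\tilde\K$ at $(t_0,x_0)$, and let $\nu$ be the outer unit normal of $\Sigma(t_0)$ at $x_0$. Then $y_0=x_0-r(t_0)\nu$ belongs to $\K_s(\tau(t_0))$. The test tube $\tau(t)\mapsto\Sigma(t)-r(t)\nu$ contains $\K_s$ and touches it at $(\tau(t_0),y_0)$. Its velocity there is $(V^\Sigma-r')/\tau'$. By (\ref{translate}),
$$
V^\Sigma\le r'+\tau'\big((1-C_0r)^{-2}\,\bar h(x_0,\Sigma(t_0))-1\big)\le(1-C_0r)\,\bar h(x_0,\Sigma(t_0))-1 ,
$$
where we used $1-3C_0r\le(1-C_0r)^3$. So on $[0,2T)$ the tube $\tilde\K$ is a subsolution for some $\lambda<1$.

The sets $\Omega^s$ satisfy a uniform exterior ball condition. By Lemma \ref{speed}(ii), $\K_s(h)\subset\overline{\Omega^s}+\overline B(0,Lh)$ for small $h$, with $L$ independent of $s$. We can therefore fix $c_0$, in terms of $L$ and the local Lipschitz constant of $\Phi_0$, so that $\tilde\K(0)\subset\Omega^{s+\delta}$. The inclusion principle gives $\tilde\K(t)\subset\mathcal L^\circ(t)$ for $t\le T$.

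As $h$ runs over $[0,2r_0]$, the difference $\tau(t)-t$ covers $[r(t)-r_0,\,r(t)+r_0]$. For $1/T\le t\le T$ and $c$ small, this interval contains $[-c\delta,c\delta]$, and $r(t)\ge c\delta$.
\QED

We can now prove the main result.

\begin{Theorem}\label{main}
Let $N\ge2$, and let $S$ be the closure of a nonempty bounded open set with $C^2$ boundary. Let $\Phi_0\in C^\infty(\R^N)$ tend to $+\infty$ at infinity. For almost every $s>\max_S\Phi_0$, the maximal solution $\K$ of (\ref{law}) with initial set $\{\Phi_0<s\}$ satisfies (\ref{NF}) and has the following property. For almost every $t>0$, the front $(\partial\K)(t)$ has finite $\Hd$-measure, and at $\Hd$-almost every point $x$ of it one of the following holds:
\begin{enumerate}
\item[(a)] $(t,x)$ is regular;
\item[(b)] $x$ lies on the boundary of a component of $\OK(t)$ that does not meet $S$, and $(t,x)$ is a tangent point with velocity $-1$.
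\end{enumerate}
In particular, for almost every $t$ at which all components of $\OK(t)$ meet $S$, the front is a $C^\infty$ hypersurface moving by (\ref{law}) outside a closed set of $\Hd$-measure zero.
\end{Theorem}

\proofof{Theorem \ref{main}}
By Sard's theorem, the regular values of $\Phi_0$ form an open set of full measure. So it is enough to consider $s$ in the interior of an interval $J$ as above. Define the level set function
$$
\Phi(t,x)=\inf\big(\{s\in J:\ (t,x)\in\K_s\}\cup\{s_1\}\big).
$$
By Proposition \ref{separation}, $\Phi$ is locally Lipschitz in $(0,\infty)\times\R^N$. It equals $s_1$ outside $B(0,R_0)$. For $t>0$ and $s_0<s<s_1$,
\begin{equation}\label{sandwich}
\{\Phi<s\}\subset\OK_s\subset\K_s\subset\{\Phi\le s\} .
\end{equation}

For $s<s'$ and $t>0$, (\ref{sandwich}) gives $\K_s(t)\subset\OK_{s'}(t)$. Hence the potentials satisfy $\uu_s\le\ou_s\le\uu_{s'}$. The open intervals with endpoints $\iint e^{-t}\uu_s$ and $\iint e^{-t}\ou_s$ are therefore pairwise disjoint. So $\K_s$ satisfies (\ref{NF}) for all but countably many $s$.

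Let $\mathcal Z$ be the set of points where $\Phi$ is not differentiable in $(t,x)$, or where $\nabla_x\Phi=0$. Apply the coarea formula to the map $(t,x)\mapsto(t,\Phi(t,x))$, whose Jacobian is $|\nabla_x\Phi|$. This Jacobian is integrable on $[1/T,T]\times\R^N$ for every $T$, and by Rademacher's theorem its integral over $\mathcal Z$ vanishes. Therefore, for almost every $(s,t)$, the set $\{\Phi(t,\cdot)=s\}$ has finite $\Hd$-measure and meets $\mathcal Z(t)$ in an $\Hd$-null set.

By (\ref{sandwich}), the front $(\partial\K_s)(t)$ is contained in this level set. Each of its points outside $\mathcal Z(t)$ is a tangent point, with $e=-\nabla_x\Phi/|\nabla_x\Phi|$ and $V=-\Phi_t/|\nabla_x\Phi|$. The alternative now follows from Fubini's theorem and Theorem \ref{tangent}. The last assertion holds because the regular points form a relatively open set.
\QED

\begin{Remark}{\rm
By Proposition \ref{separation} and maximality, every solution with initial set $\Omega^s$ lies between $\{\Phi<s\}$ and $\{\Phi\le s\}$. For all but countably many $s$ these two sets differ by a Lebesgue null set. Up to such a set, Theorem \ref{main} thus describes every viscosity solution, and in particular the limits of the discrete motions of \cite{cl08}.}
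\end{Remark}

For monotone flows, time can play the role of the level.

\begin{Corollary}\label{monotone}
Let $\Omega_0\supset S$ be bounded and open with $C^2$ boundary. Assume that $|\nabla u_{\Omega_0}|>1$ everywhere on $\partial\Omega_0$, or that $|\nabla u_{\Omega_0}|<1$ everywhere on $\partial\Omega_0$. Then the conclusion of Theorem \ref{main} holds for the maximal solution $\K$ with initial set $\Omega_0$. In the first case, for almost every $t$ the whole front is regular outside a closed set of $\Hd$-measure zero.
\end{Corollary}

\proofof{Corollary \ref{monotone}}
Take $\Phi_0$ equal to the signed distance to $\Omega_0$ near $\partial\Omega_0$, so that $\Omega^0=\Omega_0$ and $\K_0=\K$.

In the first case there is $\sigma>0$ such that, for small $t$ and small $\mu>0$, the tube $t\mapsto\overline{\Omega^{\sigma t-\mu}}$ is a subsolution for some $\lambda<1$. Letting $\mu\to0$ in the inclusion principle, we get $\Omega^\delta\subset\OK(\delta/\sigma)$ for small $\delta$. So $\K(\delta/\sigma+\cdot)$ is a supersolution with initial set $\Omega^\delta$. Proposition \ref{separation} gives
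$$
\K(t)+\overline B(0,c\delta)\subset\OK(t+\delta/\sigma)\qquad\text{for }1/T\le t\le T .
$$
In the second case, the barriers $\Omega^{\mu-\sigma t}$ give $\K(\delta/\sigma)\subset\overline{\Omega^{-\delta}}$. Hence $\K(\delta/\sigma+\cdot)\subset\K_{-\delta}$ by maximality, and Proposition \ref{separation} gives $\K(t+\delta/\sigma)+\overline B(0,c\delta)\subset\OK(t)$.

In both cases $\K$ is strictly monotone in time. The argument used in the proof of Theorem \ref{main}, with $t$ in place of $s$, then yields (\ref{NF}). Let $\mathcal T(x)$ be the time at which $x$ enters $\K$ in the first case, or leaves it in the second. The inclusions above show that $\min(\max(\mathcal T,1/T),T)$ is Lipschitz for every $T$. For $t>0$ the front is contained in $\{t=\mathcal T(x)\}$.

By the coarea formula, for almost every $t$ the front has finite $\Hd$-measure, and at almost every point of it $\mathcal T$ is differentiable with $\nabla\mathcal T\ne0$. These points are tangent points, so Theorem \ref{tangent} applies. In the first case their velocity is $1/|\nabla\mathcal T|>0$, which excludes (b).
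\QED

\begin{Remark}{\rm
We do not know whether the exceptional set of levels in Theorem \ref{main} can be removed, and we do not estimate the Hausdorff dimension of the singular set. By Theorem \ref{tangent}, to treat a given solution satisfying (\ref{NF}) it would be enough to show that its front has a tangent plane almost everywhere.}
\end{Remark}

\end{document}
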